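\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}

\title[Singularity analysis beyond a natural boundary]{Singularity Analysis beyond a Natural Boundary:\\
Convergent Series for the Coefficients of Infinite Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An infinite product such as $\prod(1+z^k/k)$ is singular at all roots of unity. We show that, up to a function analytic in a larger disc, it is a convergent sum of functions that have one radial cut each. Its coefficients are therefore given by a convergent series over the roots of unity, in the manner of Rademacher, with an exponentially small remainder. The result holds for ordered products of matrices. It yields a convergent series, a full asymptotic expansion and a limit law for every finite-state property of the sorted cycle lengths of a random permutation. For permutations with distinct cycle lengths, the series is explicit and the remainder is $O(e^{-n/e})$.
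\end{abstract}

\maketitle

\section*{Introduction}

The probability $f_n$ that a random permutation of size $n$ has cycles of distinct lengths is the $n$th coefficient of $\prod(1+z^k/k)$, and every root of unity contributes to it. The hybrid method of Flajolet, Fusy, Gourdon, Panario and Pouyanne~\cite{FFGPP} collects any fixed number of these contributions, for this product and many like it, with an error that is a negative power of~$n$. It remains the method in use for such problems (see for instance~\cite{Burnette}). Its authors compare their expansions with the analysis of partitions by Hardy, Ramanujan and Rademacher~\cite{HR,Rademacher}. The comparison raises a question that the method cannot answer: can the contributions of \emph{all} roots of unity be summed, and what is left when this is done?

We prove that they can be summed, and that what is left is exponentially small. No modular transformation is involved. Instead, the product is carried across its natural boundary, into a larger disc with a dense set of radial cuts, and the contributions of the cuts form an absolutely convergent series. For distinct cycle lengths, the result is
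\[
f_n=e^{-\gamma}+\sum_{\zeta}\frac{\zeta^{-n}}{\pi}\int_0^{1/e}\mathcal F(\zeta e^t)\,\sin\big(\pi W_{\ell}(t)\big)\,e^{-nt}\,dt+O(e^{-n/e}).
\]
Here $\zeta$ runs over the roots of unity, $\ell$ is the order of $\zeta$, and $\mathcal F$ and $W_\ell$ are explicit functions.

The theory applies to ordered products of \emph{matrices}, for which the exp--log transformation used in the applications of~\cite{FFGPP} is not available. We obtain in this way a general statement on random permutations. Let a finite automaton read the cycle lengths in increasing order, seeing their multiplicities and their residues to a fixed modulus. Then the probability of acceptance is given by a convergent series of the same kind, it has a full asymptotic expansion with algebraic exponents, and it converges along residue classes at a polynomial rate. For example, the probability that no two neighbours in the sorted list of cycle lengths are both even is asymptotic to $c\,n^{(\sqrt5-3)/4}$. Other applications concern the longest cycle, permutations with an $m$th root, pairs of conjugate permutations, and dissimilar forests.

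\smallskip
{\bf Plan of the paper.} Section~\ref{sec:prelim} defines the products and establishes the estimate on which everything rests. The general results, Theorems~\ref{thm:series} and~\ref{thm:moderate}, are proved in Section~\ref{sec:series}. Section~\ref{sec:distinct} works out the case of distinct cycle lengths, and Section~\ref{sec:appl} contains the other applications. Section~\ref{sec:concl} states the limits of the method.

\section{Ordered products and nested sums}\label{sec:prelim}

\subsection{Admissible functions}
Matrices are square, of a fixed size, and $\|\cdot\|$ is an operator norm. Fix an integer $q\ge1$, reals $a>0$, $C_0\ge1$, $0<\phi<\pi/6$, and an integer $K_0$ with $C_0K_0^{-a}\le\frac12$. For each $m\ge1$ and each $q$th root of unity $\omega$, let $A_{m,\omega}(s)$ be a matrix function, analytic in the closed sector $|s|\ge K_0$, $|\arg s|\le\frac\pi2+2\phi$, that satisfies there
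\begin{equation}\label{eq:H1}
\|A_{m,\omega}(s)\|\le C_0^m|s|^{-am}.
\end{equation}
For $k>K\ge K_0$ and $|z|<1$, set
\begin{gather*}
A(k,x)=I+\sum_{m\ge1}\sum_{\omega^q=1}\omega^kA_{m,\omega}(k)\,x^m,\\
Y_K(z)=A(K+1,z^{K+1})\,A(K+2,z^{K+2})\cdots.
\end{gather*}

\begin{definition}
A function $f(z)=\sum f_nz^n$ is \emph{admissible} if $f=\tr(VY_K)$, where $(1-z^q)^DV(z)$ is analytic in a neighbourhood of the closed unit disc for some integer $D\ge0$. It is \emph{moderate} if, in addition, $\|A_{m,\omega}(s)\|\le C_0^m|s|^{-1}$ in the sector, and there is an integer $b\ge1$ such that each $A_{m,\omega}(s)$ has a full asymptotic expansion in powers of $s^{-1/b}$ as $s\to+\infty$.
\end{definition}

Thus $f$ is a linear combination of the entries of an ordered product. Finitely many factors can be moved into $V$, so that $K$ may be taken as large as we please. The product $\prod(1+z^k/k)$ is moderate, with $q=a=b=1$ and $D=0$.

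We put $\alpha_m=am$ in general and $\alpha_m=\max(1,am)$ in the moderate case, so that $\|A_{m,\omega}(s)\|\le C_0^m|s|^{-\alpha_m}$. The letters $c,C,\kappa$ denote positive constants, which may change from line to line but never depend on $K$. Constants implied by $O$ and $\ll$ may depend on $f$, and on the parameters $K$ and $R$ once these have been fixed.

\begin{definition}
The \emph{level} $\ell(\zeta)$ of a root of unity $\zeta$ is the order of $\zeta^q$. The \emph{cut} of $\zeta$ is the ray $\zeta\cdot[1,\infty)$.
\end{definition}

There are at most $q\ell$ roots of level $\ell$. The arguments of two distinct roots of levels $\ell$ and $\ell'$ differ by at least $2\pi/(q\ell\ell')$.

\subsection{Laplace integrals}
Writing coefficients as Laplace integrals is a classical way of continuing a power series; see Costin and Xia~\cite{CX} for functions with finitely many cuts. Call a path from $0$ to $\infty$ \emph{flat} if it is the graph over $[0,\infty)$ of a piecewise linear function whose slopes are at most $\tan\phi$ in absolute value.

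\begin{lemma}[Laplace representation]\label{lem:laplace}
Let $K$ be large enough and $A=A_{m,\omega}$. There is a function $\widehat A$, analytic in $|\arg u|<2\phi$, such that for every flat path $\mathcal C$,
\[
A(k)=\int_{\mathcal C}e^{-ku}\widehat A(u)\,du\qquad(k\ge K).
\]
Moreover $h(\xi):=\sup\{\|\widehat A(u)\|:\Re u=\xi,\ |\arg u|\le\phi\}$ satisfies
\[
\int_0^\infty h(\xi)e^{-K\xi}\,d\xi\le C^mK^{-\alpha_m}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal B$ consist of the half-lines $s=K/2+y\,e^{\pm i(\pi/2+2\phi)}$, $y\ge0$, oriented upwards. On $\mathcal B$ we have $|s|\ge c(K+y)$. Set $\widehat A(u)=\frac1{2i\pi}\int_{\mathcal B}A(s)e^{su}\,ds$. If $\Re u=\xi$ and $|\arg u|\le\phi$, then $\Re(su)\le K\xi/2-y\xi\sin\phi$. Hence
\[
\int_0^\infty h(\xi)e^{-K\xi}\,d\xi\le C^m\int_0^\infty\frac{(K+y)^{-\alpha_m}}{K/2+y\sin\phi}\,dy\le C^mK^{-\alpha_m}.
\]
By Fubini's theorem, the integral over $\mathcal C$ equals $\frac1{2i\pi}\int_{\mathcal B}A(s)(k-s)^{-1}ds$. This is $A(k)$ by Cauchy's formula.
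\end{proof}

\subsection{Nested sums and small divisors}
Expanding the product gives $Y_K=\sum_{M\ge0}Y_{K,M}$ for $|z|<1$. Here $Y_{K,0}=I$, and $Y_{K,M}$ is the sum of the \emph{nested sums}
\[
Z(z)=\sum_{K<k_1<\dots<k_r}\ \prod_{j=1}^r\omega_j^{k_j}A_{m_j,\omega_j}(k_j)\,z^{m_jk_j}
\]
over all $r\ge1$, all $\omega_1,\dots,\omega_r$, and all compositions $M=m_1+\dots+m_r$. There are at most $(2q)^M$ such sums. We write
\[
\Pi_\nu(y)=\prod_{i=1}^{\nu}\Big(1+\frac1{iy}\Big)=\binom{\nu+1/y}{\nu}.
\]

\begin{lemma}[Main estimate]\label{lem:main}
Let $K$ be large enough. The function $Z$ continues analytically to the plane deprived of the cuts of level at most $M$, and it has continuous boundary values on each side of these cuts, away from their endpoints. Let $\zeta$ have level $\ell$, and let $z=\zeta e^\tau$ with $\tau\ne0$ and $|\Im\tau|\le\pi/(q\ell M)$. Then, with $\nu=\min(r,\lfloor M/\ell\rfloor)$,
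\begin{equation}\label{eq:Z}
\|Z(z)\|\le C^{M+\ell}\,|z|^{KM}\,K^{-\alpha_{m_1}-\dots-\alpha_{m_r}}\,\Pi_\nu(\ell|\tau|),
\end{equation}
boundary values included. In particular,
\begin{equation}\label{eq:YM}
\|Y_{K,M}(z)\|\le C^\ell\big(CK^{-a}|z|^K\big)^M\,\Pi_{\lfloor M/\ell\rfloor}(\ell|\tau|).
\end{equation}
\end{lemma}

\begin{proof}
Put $M_j=m_j+\dots+m_r$, $w_j=\omega_j\cdots\omega_r\,z^{M_j}$ and $A_j=A_{m_j,\omega_j}$. Let $\mathcal C$ be a flat path, and let $\Delta$ be the set of points $(u_1,\dots,u_r)\in\mathcal C^r$ with $\Re u_1>\dots>\Re u_r$. Set $u_{r+1}=0$. The part of $\mathcal C$ beyond any of its points is a translate of a flat path. Integrating over $u_1$, then $u_2$, and so on, Lemma~\ref{lem:laplace} gives
\[
\prod_jA_j(k_j)=\int_\Delta\prod_je^{-k_j(u_j-u_{j+1})}\widehat A_j(u_j-u_{j+1})\,du.
\]
For $|z|<1$ we may sum the geometric series in the differences $k_j-k_{j-1}\ge1$, where $k_0=K$. This yields
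\begin{equation}\label{eq:int}
Z(z)=w_1^K\int_\Delta e^{-Ku_1}\prod_{j=1}^r\frac{\widehat A_j(u_j-u_{j+1})}{e^{u_j}/w_j-1}\,du.
\end{equation}
With $\mathcal C=[0,\infty)$, the right side is analytic as long as no $w_j$ lies in $[1,\infty)$. This proves the continuation.

For the bound, assume $\Im\tau\ge0$; the other case is symmetric. Choose
\[
\mathcal C=\big\{\xi-i\min\big(\xi\tan\phi,\ \tfrac{\pi}{2q\ell}\big):\xi\ge0\big\}.
\]
Write $\zeta^q=e^{2i\pi h/\ell}$, and let $\langle x\rangle$ be the distance from $x$ to $\Z$. The zeros of $e^u/w_j-1$ belong to the set
\[
M_j\tau+\frac{2i\pi}q\Big(\frac{M_jh}{\ell}+\Z\Big),\qquad\text{and}\qquad 0\le M_j\Im\tau\le\frac{\pi}{q\ell}.
\]
If $\ell\nmid M_j$, their distance from $\mathcal C$ is at least
\[
\frac{2\pi}q\langle M_jh/\ell\rangle-\frac{3\pi}{2q\ell}\ge\frac{\pi}{2q}\langle M_jh/\ell\rangle .
\]
If $\ell\mid M_j$, the point $M_j\tau$ lies in the closed upper half-plane, so its distance from $\mathcal C$ is at least $\min(M_j|\tau|\sin\phi,\frac\pi{2q\ell})$. The other points of the set are at distance at least $\frac\pi{2q}$. Thus no zero meets $\mathcal C$. By analytic continuation from $\Re\tau<0$, formula~\eqref{eq:int} holds with this path for $0<\Im\tau\le\pi/(q\ell M)$, and it extends continuously to real $\tau\ne0$.

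Now $|e^y-1|\ge c\min(1,\operatorname{dist}(y,2i\pi\Z))$ for all complex $y$. Define $\beta(i)=\ell$ if $\ell\mid i$, and $\beta(i)=1/\langle ih/\ell\rangle$ otherwise. Then on $\Delta$,
\[
\prod_j\frac1{|e^{u_j}/w_j-1|}\le C^r\prod_j\beta(M_j)\prod_{j:\ \ell\mid M_j}\Big(1+\frac1{M_j|\tau|}\Big).
\]
The $M_j$ are distinct integers in $[1,M]$, so the last product is at most $\Pi_\nu(\ell|\tau|)$. The sequence $\beta$ has period $\ell$ and is at least $1$. Its product over a period is at most $(2\pi)^{\ell-1}$, because $\prod_{0<i<\ell}2\sin(\pi i/\ell)=\ell$. Hence $\prod_j\beta(M_j)\le(2\pi)^{M+\ell}$. Finally, the differences $u_j-u_{j+1}$ lie in the sector $|\arg u|\le\phi$. What remains of the integral is thus at most $C^r\prod_j\int_0^\infty h_j(\xi)e^{-K\xi}d\xi$, where $h_j$ is attached to $A_j$, and Lemma~\ref{lem:laplace} gives~\eqref{eq:Z}.
\end{proof}

Products of sines control in a similar way the partial fractions of the generating function of partitions into a bounded number of parts; see O'Sullivan~\cite{OS}.

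\section{The convergent series}\label{sec:series}

\subsection{Separation of the singularities}
Let $f$ be admissible. We first fix $K$, large enough for Lemma~\ref{lem:main} and for the finitely many conditions of the form $CK^{-a}\le\frac12$ that occur below. We then fix $R=e^{t_0}$, with $0<t_0\le1/K$, such that $(1-z^q)^DV$ is analytic for $|z|\le R$. Any smaller $t_0$ would also do. Write $f=\sum_{M\ge1}F_M$, where
\[
F_1=\tr\big(V(I+Y_{K,1})\big),\qquad F_M=\tr(VY_{K,M})\quad(M\ge2).
\]
Let $\mathcal H(\rho)$ be the keyhole contour that goes from $t_0$ to $\rho$ along the lower side of the real axis, turns clockwise around the circle $|\tau|=\rho$, and returns to $t_0$ along the upper side. For a root $\zeta$ of level $\ell$, define
\begin{equation}\label{eq:Phi}
\Phi_\zeta(n)=\sum_{M\ge\ell}\frac1{2i\pi}\int_{\mathcal H(\rho_{\ell,M})}F_M(\zeta e^\tau)\,e^{-n\tau}\,d\tau,
\end{equation}
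where $\rho_{\ell,M}=\min\big(1/(q\ell M),\,t_0/2\big)$. Decreasing a radius does not change the corresponding integral.

\begin{theorem}[Convergent series]\label{thm:series}
Every admissible function has a decomposition
\[
f(z)=g(z)+\sum_\zeta f_\zeta(z)\qquad(|z|<1),
\]
where $g$ is analytic in $|z|<R$, and $f_\zeta$ is analytic outside the segment $\zeta\cdot[1,R]$. The sum, taken over all roots of unity, converges absolutely and uniformly on compact sets. One has $[z^n]f_\zeta=\zeta^{-n}\Phi_\zeta(n)$ and
\begin{equation}\label{eq:series}
f_n=\sum_\zeta\zeta^{-n}\Phi_\zeta(n)+O(R^{-n}).
\end{equation}
The series converges absolutely for every $n$. Uniformly in $n\ge0$ and $L\ge1$,
\[
\sum_{\ell(\zeta)>L}|\Phi_\zeta(n)|\ll2^{-L}e^{n/L^2}.
\]
\end{theorem}

\begin{proof}
For $\ell(\zeta)=\ell\le M$, let $H_{\zeta,M}$ be the image of $\mathcal H(\rho_{\ell,M})$ under $\tau\mapsto\zeta e^\tau$. For fixed $M$ these contours are disjoint, since
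\[
\frac1{q\ell M}+\frac1{q\ell'M}\le\frac2{q\ell\ell'}.
\]
We claim that
\begin{equation}\label{eq:geom}
|F_M|\ll3^{-M}\qquad\text{on every $H_{\zeta,M}$ and on the circle $|z|=R$.}
\end{equation}
It is enough to consider $M\ge2/t_0$. Every point in question can then be written $z=\zeta e^\tau$ with
\[
\ell=\ell(\zeta)\le2M,\qquad|\Im\tau|\le\frac{\pi}{q\ell M},\qquad|\tau|\ge\frac1{q\ell M}.
\]
This is clear on the keyholes. On the circle it follows from Dirichlet's approximation theorem, applied to $q\arg z/2\pi$ with denominators at most $2M$. At such a point,
\[
\Pi_{\lfloor M/\ell\rfloor}(\ell|\tau|)\le\binom{M+qM}{M}\le2^{(q+1)M}\qquad\text{and}\qquad|z|^K\le e.
\]
So~\eqref{eq:YM} gives $\|Y_{K,M}\|\le(CK^{-a})^M\le4^{-M}$. The matrix $V$ is bounded on the circle, and $\|V\|\ll|\tau|^{-D}\ll M^{2D}$ on the keyholes. This proves~\eqref{eq:geom}.

Apply Cauchy's formula to $F_M$ in the disc $|z|<R$ deprived of the keyholes. We get $F_M=g_M+\sum_{\ell(\zeta)\le M}F_{M,\zeta}$, where
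\[
g_M(z)=\frac1{2i\pi}\int_{|w|=R}\frac{F_M(w)}{w-z}\,dw,\qquad
F_{M,\zeta}(z)=\frac1{2i\pi}\int_{H_{\zeta,M}}\frac{F_M(w)}{w-z}\,dw.
\]
Shrinking the circular part of $H_{\zeta,M}$ continues $F_{M,\zeta}$ to the complement of $\zeta\cdot[1,R]$. Set $g=\sum_Mg_M$ and $f_\zeta=\sum_{M\ge\ell(\zeta)}F_{M,\zeta}$.

By~\eqref{eq:geom}, $g$ is the Cauchy integral of a bounded function on $|w|=R$, so its coefficients are $O(R^{-n})$. A compact set that avoids $\zeta\cdot[1,R]$ stays at a fixed positive distance from $H_{\zeta,M}$ for large $M$, and then $F_{M,\zeta}\ll3^{-M}$ on it. Hence $f_\zeta$ is analytic off the segment. For a compact subset of the unit disc this bound is uniform in $\zeta$. As there are at most $qM^2$ roots of level at most $M$, the double series converges absolutely and uniformly there, and the decomposition follows.

Extracting coefficients gives~\eqref{eq:Phi} and~\eqref{eq:series}. If $L<\ell\le M$, then $|e^{-n\tau}|\le e^{n/L^2}$ on $\mathcal H(\rho_{\ell,M})$. The last assertion follows, since $\sum_{M>L}M^23^{-M}\ll2^{-L}$.
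\end{proof}

The idea of crossing a dense set of singularities goes back to Borel~\cite{Borel}. It has been developed for sums of polar parts by Marmi and Sauzin~\cite{MS} and by Garay and van Straten~\cite{GvS}. In the present case the singularities are branch points, and the functions are products.

\subsection{Moderate functions}
For the rest of this section $f$ is moderate. Our aim is to show that each $f_\zeta$ is amenable to singularity analysis. We use repeatedly the inequality
\begin{equation}\label{eq:sigma}
\sum_{m\ge1}B^mk^{-\alpha_m}\le\frac{C(B)}k\qquad\text{whenever }B\ge1,\ Bk^{-a}\le\tfrac12.
\end{equation}
For $K'\ge K$, write $Y_K=P\,Y_{K'}$, where $P$ is the product of the factors with $K<k\le K'$. Expanding as before, we have
\begin{equation}\label{eq:split}
Y_{K,M}=\sum_{M'+M''=M}P_{M'}\,Y_{K',M''},
\end{equation}
where the $P_{M'}$ are polynomials in $z$. By~\eqref{eq:sigma},
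\begin{equation}\label{eq:head}
\sum_{M'}\|P_{M'}(z)\|\le\prod_{K<k\le K'}\Big(1+\frac Ck\Big)\le(K')^{C}\qquad(|z|\le e^{1/K'}).
\end{equation}
Let $F_M^+$ and $F_M^-$ be the boundary values of $F_M$ on a cut, from the sides of larger and smaller argument.

\begin{lemma}[Local terms]\label{lem:local}
If $t_0$ is small enough, the following hold.
\begin{itemize}
\item[$(i)$] There is an $\ell_0$ such that, for all $\zeta$ of level $\ell\ge\ell_0$,
\[
\Phi_\zeta(n)=\frac1{2i\pi}\int_0^{t_0}J_\zeta(t)e^{-nt}dt,\qquad J_\zeta(t):=\sum_M(F_M^+-F_M^-)(\zeta e^t),
\]
and $J_\zeta(t)\ll t^{-\kappa}(Ct^a)^\ell$, uniformly in $\zeta$ and $t$.
\item[$(ii)$] For each fixed $\zeta$, one has $f_\zeta(z)\ll\delta^{-\kappa}$ as the distance $\delta$ from $z$ to $\zeta\cdot[1,R]$ tends to $0$.
\item[$(iii)$] For each fixed $\zeta$, the function $f-f_\zeta$ is $\mathcal C^\infty$ on the closed radius $[0,\zeta]$.
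\end{itemize}
\end{lemma}

\begin{proof}
Let $z=\zeta e^\tau$, where $\tau$ lies on a contour $\mathcal H(\rho)$ with $\rho\le\rho_{\ell,M}$, and put $t=|\tau|$. We apply~\eqref{eq:split} with $K'=\lfloor1/t\rfloor$. Then $|z|^{K'}\le e$, and $\|V\|\sum\|P_{M'}\|\ll t^{-\kappa}$ by~\eqref{eq:head}. Lemma~\ref{lem:main} applies to every $Y_{K',M''}$ with $M''\le M$.

$(i)$ Let $\ell\ge\max(2,2/a)$. The terms of~\eqref{eq:split} with $M''<\ell$ are analytic across the cut of $\zeta$ and in the disc $|\tau|\le\rho$, and so is $V$. They contribute neither to the jump nor to the integral over the circle. For $M''\ge\ell$ we have
\[
\Pi_{\lfloor M''/\ell\rfloor}(\ell t)\le(2/t)^{M''/\ell}\le(2/t)^{1+a(M''-\ell)/2}.
\]
Hence~\eqref{eq:YM} gives
\[
\|Y_{K',M''}\|\le2t^{-1}(Ct^a)^\ell\,(Ct^{a/2})^{M''-\ell}.
\]
If $Ct_0^{a/2}\le\frac12$, the sum over $M''$ is geometric. This shows that
\[
\sum_M|F_M^+-F_M^-|(\zeta e^t)\ll t^{-\kappa}(Ct^a)^\ell.
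\]
It also shows that, for each $M$, the integral over the circle tends to $0$ with $\rho$ when $a\ell>\kappa$. Let $\rho\to0$ in each term of~\eqref{eq:Phi}, and sum over $M$.

$(ii)$ We define $F_{M,\zeta}(z)$ by the keyhole of radius $\min(\rho_{\ell,M},\delta/4)$, which is at distance at least $\delta/2$ from $z$. By~\eqref{eq:geom}, the $M$ with $\rho_{\ell,M}\le\delta/4$ contribute $O(1/\delta)$. The other $M$ share the contour $\mathcal H(\delta/4)$. At a point of this contour, we use~\eqref{eq:Z} with $\nu\le r$. The sum of the norms of the relevant $Y_{K',M''}$ is then at most
\[
C^\ell\sum_{r\ge0}\sigma^r\,\Pi_r(t)=C^\ell(1-\sigma)^{-1-1/t},\qquad\sigma=q\sum_m(Ce)^m(K')^{-\alpha_m}.
\]
By~\eqref{eq:sigma}, $\sigma\le\min(\frac12,Ct)$, so this quantity is bounded. The sum of the corresponding $|F_M|$ is therefore $O(t^{-\kappa})$, and $t\ge\delta/4$.

$(iii)$ Let $\eta\ne\zeta$ have level at most $M$. If $M\ge\ell(\zeta)$, the distance from $H_{\eta,M}$ to $[0,\zeta]$ is $\gg1/M$, so the $j$th derivative of $F_{M,\eta}$ is $O(M^{j+1}3^{-M})$ on that radius. These bounds are summable over $\eta$ and $M$. The finitely many other $F_{M,\eta}$, as well as $g$, are analytic near the radius.
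\end{proof}

\subsection{Radial expansions}
The exponents that occur at $\zeta$ are governed by the matrix
\begin{equation}\label{eq:Lambda}
\Lambda_\zeta=\sum_{m,\omega:\ \omega\zeta^m=1}\ \lim_{s\to+\infty}sA_{m,\omega}(s).
\end{equation}
Only the terms with $m\le1/a$ can be nonzero, so that $\Lambda_\zeta=0$ for all but finitely many $\zeta$.

\begin{lemma}[Radial expansion]\label{lem:radial}
For every root of unity $\zeta$, there is a full asymptotic expansion
\begin{equation}\label{eq:radial}
f(\zeta e^{-\tau})\sim\sum_{\beta,j}c_{\beta,j}\,\tau^{-\beta}(\log\tau)^j\qquad(\tau\to0^+).
\end{equation}
Each $\beta$ is of the form $\lambda+D-i/b$, where $\lambda$ is an eigenvalue of $\Lambda_\zeta$ and $i\ge0$ is an integer. For each $\beta$, finitely many $j\ge0$ occur.
\end{lemma}

\begin{proof}
The proof is by matched asymptotics. Put $p=q\,\ell(\zeta)$ and $z=\zeta e^{-\tau}$, with $0<\tau\le1$. Let $s$ run over the large multiples of $p$, and set $x=s\tau$. Fix a large integer $N$. Implied constants may depend on $N$ and $\zeta$, but the exponents $\kappa$ do not depend on $N$.

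\smallskip
---~\emph{The large parts.} We have $Y_s=B(s,\tau)Y_{s+p}$, where $B(s,\tau)$ is the product of the factors with $s<k\le s+p$. In these factors $z^{m(s+j)}=\zeta^{mj}e^{-mx}e^{-mjx/s}$. Expanding in powers of $s^{-1/b}$, and using~\eqref{eq:H1} for large $m$, we obtain
\[
B(s,\tau)=I+\sum_{i<N}s^{-1-i/b}B_i(x)+O(s^{-1-N/b}),
\]
uniformly in $\tau$. Each $B_i$ is $e^{-x}$ times a polynomial in $x$ and $e^{-x}$, and $B_0(0)=p\Lambda_\zeta$.

We look for an approximate solution of $\Theta(s)=B(s,\tau)\Theta(s+p)$ of the form
\[
\Theta(s)=\sum_{i<N}s^{-i/b}\Theta_i(s\tau).
\]
Let $\vartheta=x\,d/dx$. Expand $\Theta(s+p)$ by Taylor's formula. The terms of order $s^{-1-i/b}$ cancel if
\begin{equation}\label{eq:ode}
p(\vartheta-i/b)\Theta_i+B_0\Theta_i=-E_i.
\end{equation}
Here $E_0=0$, and $E_i$ is a linear combination of terms $\vartheta^j\Theta_{i'}$ and $B_{i''}\vartheta^j\Theta_{i'}$ with $i'<i$. The function $\Theta_0$ occurs in $E_i$ only after being differentiated or multiplied by some $B_{i''}$. Let $\Theta_0$ be the solution that tends to $I$ at $+\infty$, and for $i\ge1$ let
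\[
\Theta_i(x)=\frac1p\,x^{i/b}\,\Theta_0(x)\int_x^\infty y^{-1-i/b}\,\Theta_0(y)^{-1}E_i(y)\,dy.
\]
By induction, $\Theta_0-I$, the other $\Theta_i$, and all their derivatives decay exponentially at $+\infty$.

Use the equations~\eqref{eq:ode} themselves to eliminate the derivatives from the $E_i$. Then $(\Theta_0,\dots,\Theta_{N-1})$ solves a system $\vartheta y=\mathbf B(x)y$, where $\mathbf B$ is entire and block triangular, with diagonal blocks $i/b-B_0/p$. Near $0$, any solution of such a system is a convergent sum of terms $x^{\alpha+n}(\log x)^j$, where $\alpha$ is an eigenvalue of $\mathbf B(0)$, $n\ge0$ is an integer, and $j$ is bounded~\cite[Ch.~4]{CL}. The exponents of the $\Theta_i$ are therefore of the form $-\lambda+i'/b$ with $i'\ge0$. In particular $\vartheta^j\Theta_i(x)\ll1+x^{-\kappa}$ on $(0,\infty)$, and so
\[
\Theta(s)-B(s,\tau)\Theta(s+p)\ll\tau^{-\kappa}s^{-1-N/b}.
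\]
Any product of consecutive matrices $B(s,\tau)$ has norm at most $\exp(C\sum_ke^{-k\tau}/k)\ll\tau^{-\kappa}$. Also $\Theta(s)\to I$ as $s\to\infty$. Telescoping thus gives
\[
Y_s(z)=\Theta(s)+O(\tau^{-\kappa}s^{-N/b}).
\]

---~\emph{The small parts.} We have $f=\tr(VPY_s)$, where $P$ is the product over $K<k\le s$. By~\eqref{eq:head}, the function $\tau^DVP$ is analytic and $O(s^\kappa)$ in the complex disc $|\tau|\le1/s$. For $s\tau\le\frac12$, it therefore equals its Taylor polynomial of degree $N-1$, up to $O(s^\kappa(s\tau)^N)$. We also replace each $\Theta_i(x)$ by a finite part of its expansion at $0$, with an error $O(x^N)$. The result is
\begin{equation}\label{eq:match}
f(\zeta e^{-\tau})=e_s(\tau)+O\big(\tau^{-\kappa}(s^{-N/b}+(s\tau)^N)\big)\qquad(s\tau\le\tfrac12).
\end{equation}
Here $e_s$ lies in a finite-dimensional space $\mathcal E$ that does not depend on $s$. This space is invariant under dilations, and it is spanned by functions $\tau^{-\beta}(\log\tau)^j$ with $\beta$ as in the statement.

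\smallskip
---~\emph{Matching.} Take $s=s_i=2^ip$, put $\tau_i=s_i^{-2}$, and write $e^{(i)}=e_{s_i}$. Choose $\mu$ slightly smaller than $N/(2b)-\kappa$, and different from all the numbers $-\Re\beta$. By~\eqref{eq:match}, $f=e^{(i)}+O(\tau_i^\mu)$ on $[\tau_i/16,\tau_i]$. Hence $e^{(i+1)}-e^{(i)}\ll\tau_i^\mu$ on $[\tau_i/16,\tau_i/4]$. As all norms on $\mathcal E$ are equivalent,
\[
e^{(i+1)}-e^{(i)}=\sum_{\beta,j}O(\tau_i^\mu)\,(\tau/\tau_i)^{-\beta}\log^j(\tau/\tau_i),
\]
with coefficients independent of $\tau$. Split this sum as $d_i+d_i'$, according as $-\Re\beta<\mu$ or $-\Re\beta>\mu$. The series $\sum d_i$ converges in $\mathcal E$. For $\tau\in[\tau_n/16,\tau_n]$, summing geometric series gives
\[
\sum_{i\ge n}|d_i(\tau)|+\sum_{i_0\le i<n}|d_i'(\tau)|\ll\tau^\mu,
\]
where $i_0$ is the first index used. So the fixed element $e^{(i_0)}+\sum_{i\ge i_0}d_i$ of $\mathcal E$ differs from $f$ by $O(\tau^\mu)$ as $\tau\to0^+$. Since $\mu\to\infty$ with $N$, the lemma follows.
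\end{proof}

\begin{theorem}[Singularity analysis of the local terms]\label{thm:moderate}
Let $f$ be moderate, and let $R>1$ be close enough to $1$.
\begin{itemize}
\item[$(i)$] There are constants $C,\kappa,L_0$ such that, uniformly in $n\ge1$ and $L\ge L_0$,
\[
f_n=\sum_{\ell(\zeta)\le L}\zeta^{-n}\Phi_\zeta(n)+O\Big(n^\kappa\Big(\frac{CL}n\Big)^{aL}+R^{-n}\Big).
\]
\item[$(ii)$] For each $\zeta$, the radial expansion~\eqref{eq:radial} translates term by term into
\[
\Phi_\zeta(n)\sim\sum_{\beta,j}c_{\beta,j}\Big(-\frac{\partial}{\partial\beta}\Big)^j\frac{n^{\beta-1}}{\Gamma(\beta)}\qquad(n\to\infty).
\]
\end{itemize}
In particular, $f_n$ has a full asymptotic expansion in terms $\zeta^{-n}n^{\beta-1}(\log n)^j$.
\end{theorem}

\begin{proof}
$(i)$ We may assume that $Ct_0^a\le\frac12$ in Lemma~\ref{lem:local}$(i)$. Then for large $L$,
\[
\sum_{\ell(\zeta)>L}|\Phi_\zeta(n)|\ll L\int_0^\infty t^{-\kappa}(Ct^a)^Le^{-nt}dt
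=L\,C^L\,\frac{\Gamma(aL-\kappa+1)}{n^{aL-\kappa+1}}.
\]
We conclude by Stirling's formula and~\eqref{eq:series}.

$(ii)$ By Lemma~\ref{lem:local}$(iii)$, the function $f_\zeta(\zeta e^{-\tau})$ has the expansion~\eqref{eq:radial} as $\tau\to0^+$, modified by a formal power series in $\tau$. Let $r(\tau)$ be the remainder of this expansion at order $\mu$. It is $O(\tau^\mu)$ for $\tau>0$. By Lemma~\ref{lem:local}$(ii)$, it is analytic and $O(|\tau|^{-\kappa})$ near $0$ in the sector $|\arg\tau|\le3\pi/4$, with $\kappa$ independent of $\mu$.

In the variable $v=\log\tau$, the upper half of the sector is a half-strip of width $\theta=3\pi/4$. The function
\[
r(e^v)\,e^{\kappa v}\exp\Big(-(\mu+\kappa)\Big(v+\frac{iv^2}{2\theta}\Big)\Big)
\]
is bounded on the boundary of the half-strip, and grows at most exponentially inside. By the Phragm\'en--Lindel\"of principle it is bounded. The lower half is treated in the same way, and we get $r(\tau)\ll|\tau|^{\mu/9-\kappa}$ for $|\arg\tau|\le2\pi/3$. Since $\mu$ is arbitrary, the whole expansion is valid in this sector.

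Now $f_\zeta$ is analytic off a single radial segment. By the transfer theorem of Flajolet and Odlyzko~\cite{FO}, an error term $O(|\tau|^\mu)$ in such a sector contributes $O(n^{-\mu-1})$ to the coefficients. By Hankel's formula, a term $\tau^{-\beta}$ contributes $\zeta^{-n}n^{\beta-1}/\Gamma(\beta)$, and logarithms are obtained by differentiating in $\beta$. Nonnegative integer powers of $\tau$ contribute nothing.
\end{proof}

With $L$ fixed, Theorem~\ref{thm:moderate} gives expansions of the kind found in~\cite{FFGPP}, now for matrix products as well. With $L$ a small multiple of $n$, it gives an exponentially small error.

\section{Permutations with distinct cycle lengths}\label{sec:distinct}

Consider $f(z)=\prod_{k\ge1}(1+z^k/k)$. Greene and Knuth~\cite{GK} proved that
\[
f_n=e^{-\gamma}\Big(1+\frac1n\Big)+O\Big(\frac{\log n}{n^2}\Big).
\]
Related sums are studied by Knopfmacher and Ridley~\cite{KR}, and the full expansion is in~\cite[\S3]{FFGPP}. Theorems~\ref{thm:series} and~\ref{thm:moderate} apply to $f$. Since the factors commute, a direct argument also gives the radius and the jumps in closed form.

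\smallskip
\emph{The continuation.} Let $\Li_m$ be the polylogarithm, analytic outside $[1,\infty)$, and put $\mathcal L_m(w)=\Li_m(w)-w-w^2/2^m$. Define
\begin{equation}\label{eq:F}
\mathcal F(z)=\frac{(1+z)(1+z^2/2)\,e^{-z-z^2/2}}{1-z}\,\exp\Big(\sum_{m\ge2}\frac{(-1)^{m-1}}m\,\mathcal L_m(z^m)\Big).
\end{equation}
When $z^m$ is real and larger than $1$, we take for $\Li_m(z^m)$ the mean of its two boundary values. Taking logarithms of the factors with $k\ge3$ shows that $\mathcal F=f$ in the unit disc. Define also
\[
W_\ell(t)=\sum_{m\ge2,\ \ell\mid m}\frac{(-mt)^{m-1}}{m!}\qquad(0\le t\le1/e).
\]
These are sections of the series of Lambert's function. The case $\ell=1$ already occurs in~\cite[\S3]{FFGPP}, in the radial expansion at $z=1$.

\begin{proposition}\label{prop:distinct}
The series in~\eqref{eq:F} converges uniformly for $|z|\le e^{1/e}$. For a root of unity $\zeta$ of order $\ell$, put
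\[
I_\zeta(n)=\frac1\pi\int_0^{1/e}\mathcal F(\zeta e^t)\sin\big(\pi W_\ell(t)\big)\,e^{-nt}\,dt.
\]
The probability that a permutation of size $n$ has distinct cycle lengths is
\begin{equation}\label{eq:distinct}
f_n=e^{-\gamma}+\sum_\zeta\zeta^{-n}I_\zeta(n)+O(e^{-n/e}),
\end{equation}
and the series converges absolutely. If it is restricted to the roots of order at most $L$, the error is $O((L/n)^L)$, uniformly in $n\ge1$ and $L\ge1$.
\end{proposition}

\begin{proof}
Since $2<e<3$, we have the Lindel\"of integral~\cite{Lindelof}
\[
\mathcal L_m(w)=-\frac1{2i\pi}\int_{e-i\infty}^{e+i\infty}\frac{(-w)^s}{s^m}\,\frac{\pi\,ds}{\sin\pi s}\qquad(w\notin[0,\infty)).
\]
For $|w|<1$ this follows from the residue theorem, and in general by analytic continuation. On the line of integration, $|(-w)^s/\sin\pi s|\ll|w|^e$. So for $m\ge2$,
\[
|\mathcal L_m(z^m)|\ll|z|^{em}\int_{-\infty}^{\infty}\frac{dy}{|e+iy|^m}\ll\frac1{\sqrt m}\Big(\frac{|z|^e}e\Big)^m.
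\]
By continuity, the same bound holds for the boundary values. The $m$th term of the series in~\eqref{eq:F} is thus $O(m^{-3/2})$ for $|z|\le e^{1/e}$.

Let $\mathcal F^{[M]}$ and $W_\ell^{[M]}$ be obtained by keeping only the terms with $m\le M$. The function $\mathcal F^{[M]}$ is analytic in $|z|<e^{1/e}$, away from the cuts of order at most $M$. Moreover $(1-z)\mathcal F^{[M]}$ is bounded uniformly in $M$, and is continuous up to each side of the cuts. For $x>1$,
\[
\Im\Li_m(x\pm i0)=\pm\pi\frac{(\log x)^{m-1}}{(m-1)!}.
\]
The boundary values at $\zeta e^t$ are therefore $\mathcal F^{[M]}(\zeta e^t)\exp(\pm i\pi W_\ell^{[M]}(t))$.

Apply Cauchy's coefficient formula to $\mathcal F^{[M]}$ in the cut disc. The outer circle contributes $O(e^{-n/e})$, uniformly in $M$. The cut of $\zeta$ contributes $\zeta^{-n}$ times the truncated version of $I_\zeta(n)$. Among the small circles around the endpoints of the cuts, only the one at $z=1$ contributes in the limit. It gives the value of $(1-z)\mathcal F^{[M]}$ at $1$, which tends to $\prod(1+1/k)e^{-1/k}=e^{-\gamma}$ as $M\to\infty$. Also $[z^n]\mathcal F^{[M]}\to f_n$.

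It remains to dominate the integrals. By Stirling's formula, $(mt)^{m-1}/m!\ll m^{-3/2}(et)^{m-1}$. Hence the integrand attached to $\zeta$, truncated or not, is
\[
\ll\frac{e^{-nt}}{|1-\zeta e^t|}\sum_{m\ge2,\ \ell\mid m}m^{-3/2}(et)^{m-1}.
\]
This is bounded when $\zeta=1$. For the other roots, we use $|1-\zeta e^t|\ge|1-\zeta|$ and
\[
\sum_{\zeta^m=1,\ \zeta\ne1}|1-\zeta|^{-1}\ll m\log m.
\]
Since $(et)^Le^{-nt}\le(L/n)^L$ for all $t>0$, the roots of order larger than $L$ contribute in absolute value
\[
\ll\sum_{m>L}\frac{\log m}{\sqrt m}\int_0^{1/e}(et)^{m-1}e^{-nt}dt
\ll\Big(\frac Ln\Big)^L\sum_{m>L}\frac{\log m}{\sqrt m\,(m-L)}\ll\Big(\frac Ln\Big)^L.
\]
Dominated convergence now gives~\eqref{eq:distinct}. The last assertion follows because $e^{-n/e}\le(L/n)^L$.
\end{proof}

\emph{Comparison with the asymptotic expansion.} As $t\to0$, we have $W_1(t)\sim-t$ and $\mathcal F(e^t)\sim-e^{-\gamma}/t$, so that $I_1(n)\sim e^{-\gamma}/n$. Similarly, $W_2(t)\sim-t$ and $\mathcal F(-e^t)\sim-t$ give $I_{-1}(n)\sim2/n^3$. For a fixed root of order $\ell\ge3$,
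\[
I_\zeta(n)\sim(-1)^{\ell-1}\,\ell^{\ell-2}f(\zeta)\,n^{-\ell}.
\]
For $\ell\le3$ these are the terms computed in~\cite[\S3]{FFGPP}. The constants $\ell^{\ell-2}$ grow faster than any exponential. It is by keeping the integrals, and stopping them at $1/e$, that one obtains convergence.

\section{Automata, longest cycles, and other products}\label{sec:appl}

\subsection{Regular properties of the cycle type}
Let a permutation have $m_j\ge1$ cycles of length $k_j$, where $k_1<\dots<k_r$. An automaton has a finite set of states, an initial state, a set of accepting states, and transition maps $\delta_{k,m}$ on the states. It reads the permutation by applying $\delta_{k_1,m_1},\dots,\delta_{k_r,m_r}$ in this order.

\begin{definition}
A property of permutations is \emph{regular}, with modulus $q$, if it is recognized by an automaton in which, for $k$ larger than some $k_0$, the map $\delta_{k,m}$ depends on $k$ only through $k\bmod q$. The dependence on $m$ is arbitrary.
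\end{definition}

Having distinct cycle lengths is regular. So is having an $m$th root, by the criterion recalled in~\cite[\S4.1]{FFGPP}. By B\"uchi's theorem~\cite{Buchi}, so is every monadic second-order property of the sorted list of cycles that is expressed through the order of the list, equality of lengths, congruences on lengths, and prescribed values of lengths. Limit laws for monadic second-order properties of structures built from components are due to Compton~\cite{Compton}. His setting does not include the order between the sizes of components.

Let $T_{k,m}$ be the stochastic $0$--$1$ matrix of $\delta_{k,m}$.

\begin{proposition}\label{prop:regular}
Let $f_n$ be the probability that a random permutation of size $n$ has a given regular property of modulus $q$.
\begin{itemize}
\item[$(i)$] The function $\sum f_nz^n$ is moderate. Thus $f_n$ is given by the convergent series~\eqref{eq:series}, with an exponentially small remainder.
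\item[$(ii)$] The sequence $f_n$ has a full asymptotic expansion in terms $\zeta^{-n}n^{\lambda-1-i}(\log n)^j$, with integers $i,j\ge0$. Here $\lambda=0$ if $\zeta^q\ne1$. If $\zeta^q=1$, then $\lambda$ is an eigenvalue of
\[
\Lambda_\zeta=\frac1q\sum_{k_0<k\le k_0+q}\zeta^k\,T_{k,1},
\]
hence an algebraic number of modulus at most $1$.
\item[$(iii)$] There are $\varepsilon>0$ and a function $\varpi$ of period $q$ such that $f_n=\varpi(n)+O(n^{-\varepsilon})$.
\end{itemize}
\end{proposition}

\begin{proof}
A cycle type has probability $\prod_jk_j^{-m_j}/m_j!$. The generating function is therefore
\[
\mathbf u\,A(1,z)A(2,z^2)\cdots\mathbf v,\qquad A(k,x)=I+\sum_{m\ge1}T_{k,m}\frac{x^m}{k^m\,m!},
\]
where the row $\mathbf u$ marks the initial state and the column $\mathbf v$ marks the accepting states. Each factor is entire. We use the $\ell^\infty$ operator norm. For $k>k_0$, a discrete Fourier expansion in $k\bmod q$ gives functions $A_{m,\omega}(s)$ equal to $s^{-m}/m!$ times a constant matrix of norm at most $1$. So $f$ is moderate, with $a=b=1$ and $D=0$. The matrix~\eqref{eq:Lambda} is the one in the statement if $\zeta^q=1$, and is $0$ otherwise. Theorems~\ref{thm:series} and~\ref{thm:moderate} give $(i)$ and $(ii)$.

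Since $|\lambda|\le1$, the exponent $\lambda-1-i$ has negative real part unless $\lambda=1$ and $i=0$. On each residue class modulo $q$, the probability $f_n$ is thus a polynomial in $\log n$ plus $O(n^{-\varepsilon})$. This polynomial is constant, because $0\le f_n\le1$.
\end{proof}

The periodicity cannot be avoided, as the number of cycles of odd length has the parity of $n$. The next example shows that irrational exponents occur.

\begin{proposition}
The probability that no two neighbours in the nondecreasing list of cycle lengths of a permutation of size $n$ are both even is asymptotic to $c\,n^{(\sqrt5-3)/4}$, for some $c>0$.
\end{proposition}

\begin{proof}
Two states record whether the last length read was even; the rejecting state can be omitted. We have $\mathbf u=(1,0)$ and $\mathbf v=(1,1)^{\mathsf T}$. The factors are $I+(e^{x/k}-1)T$ for odd $k$ and $I+(x/k)T'$ for even $k$, where
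\[
T=\begin{pmatrix}1&0\\1&0\end{pmatrix},\qquad T'=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
The eigenvalues of $\Lambda_1=\frac12(T+T')$ are $\lambda_0=(1+\sqrt5)/4$ and $(1-\sqrt5)/4$. Those of $\Lambda_{-1}=\frac12(T'-T)$ have real part $-\frac14$. By Theorem~\ref{thm:moderate},
\[
f_n=n^{\lambda_0-1}Q(\log n)+O(n^{-1/2})
\]
for some polynomial $Q$.

Let $z=e^{-\tau}$. The product of the factors of ranks $2j-1$ and $2j$ is a matrix whose entries are at least those of $I$, and it equals
\[
I+\Lambda_1\frac{e^{-2j\tau}}{j}+O(j^{-2}),
\]
uniformly in $0<\tau\le1$. Apply these matrices to a positive eigenvector of $\Lambda_1$ for $\lambda_0$, and compare entries. This shows that $f(e^{-\tau})$ lies between two positive multiples of $\exp(\lambda_0\sum_je^{-2j\tau}/j)$, hence of $\tau^{-\lambda_0}$. Summing the estimate for $f_n$ against $e^{-n\tau}$, we see that $Q$ must be a positive constant.
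\end{proof}

\subsection{The longest cycle}
Let $G_n$ be the expected length of the longest cycle in a permutation of size $n$. Its leading term was found by Shepp and Lloyd~\cite{SL}. Gourdon~\cite{Gourdon} obtained a full expansion involving roots of unity by a separate argument, as reported in~\cite[\S5]{FFGPP}.

\begin{proposition}
The function $G(z)=\sum G_nz^n$ is moderate. Hence $G_n$ is given by a convergent series~\eqref{eq:series}, with an exponentially small remainder.
\end{proposition}

\begin{proof}
Put $S_k=\exp(\sum_{j<k}z^j/j)$ and $X_k=e^{z^k/k}-1$, so that $G=\sum_kkS_kX_k$. Since $S_k=1+\sum_{j<k}S_jX_j$, we have
\[
\sum_kz^kS_k=\frac z{1-z}\Big(1+\sum_jS_jX_jz^j\Big).
\]
Write $kX_k=(kX_k-z^k)+z^k$. It follows that $G=Y_{12}+\frac z{1-z}(Y_{13}+Y_{33})$, where the $Y_{ij}$ are the entries of $A(1,z)A(2,z^2)\cdots$ and
\[
A(k,x)=\begin{pmatrix}e^{x/k}&k(e^{x/k}-1)-x&x(e^{x/k}-1)\\0&1&0\\0&0&1\end{pmatrix}.
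\]
The coefficient of $x^m$ is a polynomial in $1/k$, of norm at most $3|k|^{-\max(1,m/2)}$ for $|k|\ge1$. So $G$ is moderate, with $a=\frac12$ and $q=b=D=1$.
\end{proof}

\subsection{Scalar products}
The first two examples below are treated by the hybrid method in~\cite[\S4]{FFGPP}, where their generating functions are derived. The third is due to Lehmer~\cite{Lehmer}.

\begin{proposition}
The following functions are moderate:
\begin{itemize}
\item[$(i)$] $\prod_k\sum_mz^{km}/(k^{2m}m!^2)$, whose coefficients are the probabilities that two random permutations are conjugate;
\item[$(ii)$] $\prod_k\big(1+\frac1k\binom{2k-2}{k-1}4^{-k}z^k\big)$, which counts forests of plane trees of distinct sizes, with the weight $4^{-n}$;
\item[$(iii)$] $\prod_k(1-z^k/k)^{-1}$.
\end{itemize}
For every $\alpha<0$, the product $\prod_k(1+k^\alpha z^k)$ is admissible. In all these cases the coefficients are given by~\eqref{eq:series}.
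\end{proposition}

\begin{proof}
Take $q=1$. In $(i)$, $A_{m,1}(s)=s^{-2m}/m!^2$ and $a=2$. In $(ii)$, the only nonzero function is
\[
A_{1,1}(s)=\frac{\Gamma(s-\frac12)}{4\sqrt\pi\,\Gamma(s+1)},
\]
and Stirling's formula shows that $a=\frac32$ and $b=2$ are suitable. In $(iii)$, $A_{m,1}(s)=s^{-m}$, and the pole of the first factor is put into $V$, with $D=1$. In the last case, $A_{1,1}(s)=s^\alpha$ and $a=-\alpha$.
\end{proof}

For $-1<\alpha<0$, the last product grows faster than any power of $1/(1-z)$. Theorem~\ref{thm:series} thus also covers functions that are usually left to the saddle point method.

\section{Conclusion}\label{sec:concl}

For the products considered here, the natural boundary splits into countably many separate singularities. In the moderate case, each of them is handled by ordinary singularity analysis, and their contributions add up to the coefficient within an exponentially small error.

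The results have three limits. First, the weights must interpolate analytically on residue classes. This excludes the example of polynomials over finite fields in~\cite{FFGPP}, whose weights involve the M\"obius function. Second, the automata of Section~\ref{sec:appl} do not see the differences between consecutive lengths, so that conditions of Rogers--Ramanujan type are not covered. Third, unlike Rademacher's formula, the series~\eqref{eq:series} leaves a remainder, namely the integral over the outer circle. In Proposition~\ref{prop:distinct}, the bound $1/e$ is the radius of convergence of the series $W_\ell$ that define the jumps. We do not know whether a natural formula with a smaller remainder exists.

\end{document}
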